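\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem*{Statement}{Statement}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}

\begin{document}

\title[Morera type theorems for attached discs]{Morera type theorems for attached analytic discs: counterexamples and a corrected theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of Agranovsky's paper on boundary $CR$ foliations asserts that regular, homologically nontrivial, real-analytic families of analytic discs test holomorphic functions in $\C$ and $CR$ functions on hypersurfaces in $\C^2$. We show that it is false in both cases, so it has no proof at full strength (Theorem 1). For large $N$ the function
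$$\frac{z^N}{1+2|z|^2}+\frac1{2+|z|^2}$$
extends holomorphically inside every curve of a real-analytic perturbation of the family of circles $|z-3e^{it}|=2\sqrt2$. The same construction gives an example on the unit sphere in $\C^2$.

We then give a short proof of a corrected theorem, in which regularity is replaced by the existence of one function with meromorphic extensions into the discs (Theorem 2). It recovers the two principal applications: the strip-problem for generic real-analytic families, now in the sense of Baire category (Theorem 3), and the real-analytic Globevnik--Stout conjecture, with no loss of generality (Theorem 4).
\end{abstract}

\maketitle

\section{The problem, the results and their background}

\head{1.1. Definitions and the statement in question.}

Suppose that a function on a real manifold $\Omega\subset\C^n$ extends holomorphically into each member of a family of analytic discs whose boundaries cover $\Omega$. One asks whether it must be a $CR$ function. For $n=1$ this is the {\it strip-problem}. For sections of a convex domain by the complex lines tangent to an inner convex hypersurface, the affirmative answer is the {\it Globevnik--Stout conjecture}.

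We work in the setting of \cite{A1}. Let $n=1$ (case A) or $n=2$ (case B). Let $M$ be a compact connected oriented real-analytic manifold of dimension $2n-1$, possibly with boundary. With $\Delta$ the unit disc, put
$$\Sigma=\overline\Delta\times M,\quad b\Sigma=\partial\Delta\times M,\quad \Sigma_0=\overline\Delta\times\partial M,\quad C=\{0\}\times M .$$
Let $\cA$ be the algebra of real-analytic functions of $(\zeta,t)\in\Sigma$ that are holomorphic in $\zeta$. They extend holomorphically to neighborhoods of $\Sigma$ in $\C\times M^{\C}$, where $M^\C$ is a complexification of $M$.

A {\it family} is a map $G\in\cA^n$ such that each $G(\cdot,t)$ is an embedding of $\overline\Delta$. We write
$$D_t=G(\Delta,t),\quad \Omega=G(b\Sigma),\quad \hat\Omega=G(\Sigma),\quad E=G(\Sigma_0),$$
and $dG=dG_1\wedge\dots\wedge dG_n$. In case B the set $\Omega$ is required to be a smooth real hypersurface, possibly with boundary. Functions on $\Omega$ are restrictions of $C^1$ functions on $\C^n$, and in case A ``$CR$'' means ``holomorphic''. The extension property is
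\begin{equation}
f\circ G=F\ \text{ on } b\Sigma\quad\text{for some }F\in\cA. \tag{$*$}
\end{equation}
For real-analytic $f$ it is equivalent, by the Cauchy formula, to holomorphic extendibility from each $\partial D_t$ into $D_t$.

Two conditions are imposed on the family in \cite{A1}.
\begin{itemize}
\item[(i)] {\it Regularity.} The set $\hat\Omega$ is a closed domain, and $G$ has rank $2n$ on $\Delta\times M$. The set $\Omega$ is a smooth $(n+1)$-manifold. The map $G|_{b\Sigma}$ has rank $n+1$ outside an $n$-dimensional submanifold (empty if $\partial\Omega$ is empty), on which it has rank $n$ and which it sends into $\partial\Omega$.
\item[(ii)] {\it Homological nontriviality.} $G_*[C]\ne0$ in $H_{2n-1}(\hat\Omega,E;\R)$.
\end{itemize}

\begin{Statement}[{\cite[Theorem 2.2]{A1}}]
Assume {\rm(i)}, {\rm(ii)} and, in case B, $H_1(M,\partial M)=0$. If a smooth function $f$ satisfies $(*)$, then $(F,G)$ has rank $2n$ and $f$ is $CR$ in the interior of $\Omega$.
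\end{Statement}

\head{1.2. Main results.}

The Statement cannot be proved, by a simple argument or otherwise. Define
$$f_N(z)=\frac{z^N}{1+2|z|^2}+\frac1{2+|z|^2},$$
$$\tilde f_N(z_1,z_2)=z_2^Nf_N(z_1/z_2)=\frac{|z_2|^2z_1^N}{2|z_1|^2+|z_2|^2}+\frac{|z_2|^2z_2^N}{|z_1|^2+2|z_2|^2}.$$
These functions are real-analytic on $\C$ and on $\C^2\setminus\{0\}$ respectively. Since $\partial f_N/\partial\bar z<0$ on the positive axis, $f_N$ is holomorphic on no open set. On the unit sphere $S^3$, where $z_2\neq0$,
$$(z_2\partial_{\bar z_1}-z_1\partial_{\bar z_2})\tilde f_N=z_2^N\,\bar z_2^{-2}\,\frac{\partial f_N}{\partial\bar z}(z_1/z_2),$$
so $\tilde f_N$ is $CR$ on no open subset of $S^3$.

\begin{theorem}
For every sufficiently large $N$ there are families satisfying {\rm(i)} and {\rm(ii)} with the following properties.

{\rm(A)} $n=1$, $M$ is the circle $\R/2\pi\Z$, $\Omega$ is an annulus, $\overline D_0\cap\overline D_\pi=\emptyset$, and $f_N$ satisfies $(*)$.

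{\rm(B)} $n=2$, $M$ is a solid torus, so that $H_1(M,\partial M)=0$, $\Omega=S^3$, and $\tilde f_N$ satisfies $(*)$.
\end{theorem}

Thus the Statement fails in both cases, and so do its versions \cite[Theorems 1 and 2]{A1}. The graph of $f_N$ over $\Omega$ likewise contradicts \cite[Theorem 4]{A1}.

The corrected theorem assumes neither (i) nor anything about $H_1(M,\partial M)$. Its hypotheses are these.
\begin{itemize}
\item[(a)] Some path $\Gamma$ in $\C^n\setminus E$, with both ends outside $\hat\Omega$, has nonzero intersection number $\Gamma\cdot G(C)$.
\item[(b)] There is a function $w$ on $\Omega$ such that $w\circ G$ is real-analytic on $b\Sigma$ and, for all $t$ in a nonempty open set, $w\circ G(\cdot,t)$ extends meromorphically to $\Delta$ with at least one pole.
\end{itemize}
Condition (a) is the form in which (ii) is used in \cite[Section 5]{A1}. The two are equivalent if $n=1$ or $\partial M=\emptyset$ (Lemma \ref{dual}). Condition (b) is the additional hypothesis.

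\begin{theorem}
Let a family satisfy {\rm(a)} and {\rm(b)}, and let $f$ satisfy $(*)$. Then $dF\wedge dG=0$. Consequently $(F,G)$ has rank at most $2n$, and $f$ is $CR$ in the interior of $\Omega$. In case A, moreover, $F=\hat f\circ G$ for a function $\hat f$ holomorphic on $\bigcup D_t$.
\end{theorem}

\begin{theorem}
Let $n=1$.

{\rm 1.} The conclusions of Theorem 2 hold for every family that satisfies {\rm(ii)} and is rational in $\zeta$.

{\rm 2.} Fix $R>1$ and a complex neighborhood $\mathcal N$ of $M$. Let $\mathcal G$ be the space of families that satisfy {\rm(ii)} and are holomorphic on $\{|\zeta|<R\}\times\mathcal N$, with locally uniform convergence. For all $G$ in a dense $G_\delta$ subset of $\mathcal G$, the conclusions of Theorem 2 hold for every $f\in C^2$ satisfying $(*)$.
\end{theorem}

The last result is \cite[Theorem 3]{A1}, which was derived there from the Statement. We do not need strict convexity.

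\begin{theorem}
Let $D'\Subset D\subset\C^n$, $n\ge2$, be bounded convex domains with real-analytic boundaries. Let $f$ be real-analytic on $\partial D$ and extend holomorphically from $L\cap\partial D$ to $L\cap D$ for every complex line $L$ tangent to $S=\partial D'$. Then $f$ extends holomorphically to $D$.
\end{theorem}

\head{1.3. Earlier work.}

{\bf The strip-problem.} Globevnik \cite{G1} studied rotation-invariant families. His functions $z^N/\bar z$ show that the curves must not surround a common point. Families of circles were treated by Agranovsky and Globevnik \cite{AG} for rational and real-analytic functions, and by Tumanov \cite{T1,T2} for continuous ones. For translates of certain other curves see \cite{G2,La}. The general real-analytic case was claimed in \cite{A1} and restated in \cite{A2,A3} as a consequence of a parametric argument principle. Theorem 1(A) contradicts these restatements too. We know of no earlier counterexample.

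\medskip
{\bf Tangent lines.} The conjecture was posed in \cite{GS}, after Nagel and Rudin \cite{NR} had settled the case of concentric balls. Dinh \cite{D} proved it when the sections of $\partial D$ are far from real-analytic. Baracco, Tumanov and Zampieri \cite{BTZ} proved its analogue for extremal discs, which gives the conjecture when $D$ is a ball.

\medskip
{\bf Sources of the methods.} The homological hypothesis, and the idea of counting jumps along a transversal path, are Agranovsky's \cite{A1}. The closest predecessor of our proof of Theorem 2 is \cite{T2}. There, following Lewy \cite{L}, integrals over fibers are shown to be holomorphic and are followed across the line of centers of the circles. The meromorphic extension of $\bar z$ was already used in \cite{AG}. Encoding moments in a generating series, whose rationality persists under analytic continuation, is a device from the theory of boundaries of holomorphic chains \cite{HL,DH}. The alternative behind Theorem 4, that either $f$ extends or the sections are special, is in the spirit of \cite{D}. The examples are obtained by a contraction argument of the kind introduced by Bishop \cite{B}.

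\section{Proof of Theorem 1}

\head{2.1. The idea of the construction.}

Write $f_N(z)=\Phi(z,|z|^2)$, where
$$\Phi(z,r)=\frac{z^N}{1+2r}+\frac1{2+r}.$$
From a circle $|z-3e^{it}|=2\sqrt2$ the function $f_N$ extends meromorphically with two poles. The pole of the first term lies in $|z|<1$, and that of the second lies in $|z|>1$. So on a loop around either pole, the singular term is exponentially small compared with the other term. An exponentially small deformation of the circle then removes both poles. We carry this out for a three-parameter family, which serves for both cases.

\head{2.2. Removing the poles.}

Let $M_3=\{(t,\eps):t\in\R/2\pi\Z,\ \eps\in\C,\ |\eps|\le\sqrt2\}$.

\begin{Lemma}\label{pert}
For large $N$ there are real-analytic functions $u_N(\zeta,t,\eps)$ on $\overline\Delta\times M_3$, holomorphic in $\zeta$ and tending to $0$ in $C^\infty$, with the following property. If
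$$Z=(Z_1,Z_2)=\big(e^{it+u_N}(\eps+\zeta),\ \eps-\zeta\big),$$
then $\tilde f_N\circ Z$ extends holomorphically from $\partial\Delta$ to $\Delta$ for each $(t,\eps)\in M_3$.
\end{Lemma}

\begin{proof}
{\it Step 1. The unperturbed discs.} We use the variables $\eta=\eps/\zeta$ and $x=|\eps|^2\in[0,2]$. For $\eps\neq0$ the closed unit disc becomes the part $|\eta|^2\ge x$ of the Riemann sphere, and $\bar\eta=x/\eta$ on its boundary. Put $h(\eta)=(\eta+1)/(\eta-1)$ and
$$z_0=e^{it}h(\eta),\qquad r_0=h(\eta)h(x/\eta)=\frac{1+x+s}{1+x-s},\qquad s=\eta+\frac x\eta .$$
Introduce the discs and annuli
$$K_\pm=\{|\eta\mp6|\le3.2\},\qquad B_\pm=\{|\eta\mp6|<3.5\},\qquad A_\pm=B_\pm\setminus K_\pm .$$
On $\overline B_\pm$ we have $\pm\re\eta\ge2.5$ and $|x/\eta|\le0.8$. Hence $|z_0|^{\mp1}<1$ and $r_0\ne0,\infty$ there.

The equation $r_0=-2$ means $s=3(1+x)$. It has one root $\eta\in[3,9]$, and for $x>0$ a second root in $(0,x/3]$, which lies outside our disc. The roots of $r_0=-1/2$ are the negatives of these. So $r_0\ne-1/2$ on $\overline B_+$ and $r_0\neq-2$ on $\overline B_-$. Also, $r_0$ omits both values on the compact set
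$$Y=\{(\eta,x):\ 0\le x\le2,\ |\eta|^2\ge x,\ \eta\notin\operatorname{int}K_+\cup\operatorname{int}K_-\}.$$
It is continuous on $Y$ as a map to the sphere; near $(0,0)$ this follows from $|s|\le2|\eta|$.

\medskip
{\it Step 2. The unknown.} Let $U$ be the complement of $K_+\cup K_-$ in the sphere. Let $\mathcal P$ be the $\delta$-neighborhood of $(\R/2\pi\Z)\times[0,2]$ in $(\C/2\pi\Z)\times\C$. Let $X$ be the Banach space of bounded holomorphic functions $k(\eta,t,x)$ on $U\times\mathcal P$. For $k\in X$ put
$$k^*(\eta,t,x)=\overline{k(\bar x/\bar\eta,\bar t,\bar x)},\qquad z_k=z_0e^{k^*},\qquad r_k=r_0e^{k+k^*}.$$
The function $k^*$ is holomorphic and bounded by $\|k\|$ where $|x/\eta|<2.8$. For real $t,x$ and $|\eta|^2=x>0$ we have $k^*=\bar k$, and therefore
\begin{equation}\label{real}
r_k=|z_k|^2 .
\end{equation}

By Step 1 and compactness, we can fix $\delta,\kappa>0$ and $\theta<1$, independent of $N$, such that the following hold whenever $\|k\|\le\kappa$.
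\begin{enumerate}
\item[1.] $|z_k|^{\mp1}\le\theta$ on $B_\pm\times\mathcal P$.
\item[2.] On $A_\pm\times\mathcal P$, the values of $r_k$ lie in a fixed compact subset of $\C\setminus\{0,-2,-1/2\}$.
\item[3.] For $x\in[0,2]$ and $c\in\C$ with $|c|\le2\kappa$, the function $r_0e^c$ omits $-1/2$ on $\overline B_+$, omits $-2$ on $\overline B_-$, and omits both values on $Y$.
\end{enumerate}

\medskip
{\it Step 3. The equation.} For large $N$ define small holomorphic functions $\gamma_\pm=\gamma_\pm(k)$ on $A_\pm\times\mathcal P$ by
$$\frac1{1+2r_ke^{\gamma_+}}=\frac1{1+2r_k}+\frac{z_k^{-N}}{2+r_k},\qquad
\frac1{2+r_ke^{\gamma_-}}=\frac1{2+r_k}+\frac{z_k^{N}}{1+2r_k}.$$
In other words,
\begin{equation}\label{two}
\Phi(z_k,r_k)=\frac{z_k^N}{1+2r_ke^{\gamma_+}}\ \text{ on }A_+,\qquad
\Phi(z_k,r_k)=\frac1{2+r_ke^{\gamma_-}}\ \text{ on }A_- .
\end{equation}
By property 2, $\gamma_\pm$ is a fixed holomorphic function of $(z_k^{\mp N},r_k)$ which vanishes when its first argument does. By property 1, on the ball $\|k\|\le\kappa$ the map $k\mapsto\gamma_\pm(k)$ has supremum norm $O(\theta^N)$ and Lipschitz constant $O(N\theta^N)$.

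Split $\gamma_\pm=\gamma_\pm^{\rm in}+\gamma_\pm^{\rm out}$ by the Laurent expansion in $A_\pm$. The first term is holomorphic in $B_\pm$. The second is holomorphic off $K_\pm$ and vanishes at $\infty$. Both are holomorphic in $(t,x)$ and bounded by a constant times $\sup|\gamma_\pm|$. Hence, for large $N$,
$$k\longmapsto-\gamma_+^{\rm out}(k)-\gamma_-^{\rm out}(k)$$
is a contraction of the ball into itself. Let $k$ be its fixed point; then $\|k\|=O(\theta^N)$.

\medskip
{\it Step 4. The extension.} Put
$$u_N(\zeta,t,\eps)=\overline{k(\eps\bar\zeta,t,|\eps|^2)},$$
which is $k^*$ in the original variables. This function is real-analytic and holomorphic in $\zeta$. By the Cauchy estimates it tends to $0$ in $C^\infty$.

Fix $(t,\eps)\in M_3$ with $\eps\neq0$. Then $z_k=Z_1/Z_2$, and by \eqref{real} the function $\tilde f_N\circ Z$ coincides on $\partial\Delta$ with
\begin{equation}\label{ext}
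Z_2^N\,\Phi(z_k,r_k)=\frac{Z_1^N}{1+2r_k}+\frac{Z_2^N}{2+r_k}.
\end{equation}
On the part of the disc outside $K_+\cup K_-$, the function $r_k$ is meromorphic, and it omits $-2$ and $-1/2$ by property 3. So \eqref{ext} is holomorphic there.

On $A_\pm$ the fixed point equation gives
$$k+\gamma_\pm=\gamma_\pm^{\rm in}-\gamma_\mp^{\rm out}.$$
The right side is holomorphic in all of $B_\pm$, and is bounded by $\kappa$ for large $N$. Thus $r_ke^{\gamma_\pm}=r_0e^{k^*+k+\gamma_\pm}$ extends holomorphically to $B_\pm$. By property 3 the denominators in \eqref{two} have no zeros there. Therefore \eqref{ext} extends across $K_+$ and $K_-$.

The case $\eps=0$ follows by continuity.
\end{proof}

\head{2.3. The case A.}

Fix $\eps=\sqrt2$, so that $Z_2\neq0$ on $\overline\Delta$, and put
$$G(\zeta,t)=\frac{Z_1}{Z_2}=e^{it}g(\zeta)e^{u_N},\qquad g(\zeta)=\frac{\sqrt2+\zeta}{\sqrt2-\zeta}.$$
By Lemma \ref{pert}, $f_N\circ G=Z_2^{-N}\,\tilde f_N\circ Z$ extends holomorphically into each disc.

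The map $g$ sends $\Delta$ onto the disc $|z-3|<2\sqrt2$, which is relatively compact in the right half-plane. So for large $N$ each $G(\cdot,t)$ is an embedding, $G$ has rank 2, and $\overline D_0\cap\overline D_\pi=\emptyset$. The loop $G(C)$ winds once around the point $0\notin\hat\Omega$. This gives (ii).

For (i), write $G(e^{i\psi},t)=e^{\ell+i\vartheta}$. Since $\vartheta=t+\arg g(e^{i\psi})+\im u_N$, the pair $(\psi,\vartheta)$ is a global real-analytic coordinate system on the torus $b\Sigma$. In these coordinates $\ell$ is $C^2$-close to
$$\frac12\log\frac{3+2\sqrt2\cos\psi}{3-2\sqrt2\cos\psi},$$
which has exactly two critical points, both nondegenerate. Hence for each $\vartheta$ the function $\ell(\cdot,\vartheta)$ has exactly two critical points, its minimum and its maximum. They depend real-analytically on $\vartheta$. If $\ell_\pm(\vartheta)$ are the extreme values, then
$$\Omega=\{e^{\ell+i\vartheta}:\ \ell_-(\vartheta)\le\ell\le\ell_+(\vartheta)\}$$
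is an annulus with real-analytic boundary. The critical set of $G|_{b\Sigma}$ consists of two circles. On them the rank is 1, and they are mapped onto $\partial\Omega$. Finally, each point of $D_t$ lies on a ray from $0$ between two points of $\partial D_t$, so $\hat\Omega=\Omega$. This proves (A).

\head{2.4. The case B.}

Take $M=M_3$. Note that $Z\neq0$ on $b\Sigma$. Let $v\in\cA$ be the Schwarz integral of $\log|Z|$, so that $\re v=\log|Z|$ on $b\Sigma$ and $\im v(0,t,\eps)=0$. Put $G=e^{-v}Z$. Then $G(b\Sigma)\subset S^3$. By homogeneity, $\tilde f_N\circ G=e^{-Nv}\tilde f_N\circ Z$ extends holomorphically into each disc.

As $N\to\infty$, the map $G$ tends in $C^1(\Sigma)$ to
$$G^0=\frac{\big(e^{it}(\eps+\zeta),\ \eps-\zeta\big)}{\sqrt{2+2|\eps|^2}}.$$
For fixed $t$, this is the embedding $(\zeta,\eps)\mapsto(\zeta,\eps)/\sqrt{1+|\eps|^2}$ followed by a unitary map. So for large $N$ the discs are embedded, $G$ has rank 4 on $\Sigma$, and $G|_{b\Sigma}$ has rank 3 everywhere. In particular $\hat\Omega$ is the closure of the connected open set $G(\operatorname{int}\Sigma)$.

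For fixed $t$, the map $G^0$ sends $\{|\zeta|=1,\ |\eps|\le1\}$ onto
$$\{z\in S^3:\ |e^{-it}z_1+z_2|\le1\}.$$
These sets cover $S^3$, because $\big||z_1|-|z_2|\big|\le1$. Thus every point of $S^3$ has a preimage with $|\eps|\le1<\sqrt2$. By the inverse function theorem and compactness, $G(b\Sigma)=S^3$ for large $N$. This proves (i).

On $\Sigma_0$ we have $|\eps|=\sqrt2>|\zeta|$, so $E\subset(\C\setminus\{0\})^2$. In the latter space, $G|_{\partial C}$ is homotopic to the torus $(t,\eps)\mapsto(e^{it}\eps,\eps)$, which generates $H_2$. So the boundary of $G_*[C]$ is nonzero in $H_2(E;\R)$, and (ii) follows. Theorem 1 is proved. \qed

\medskip
In \cite{A1} condition (ii) is also written with open discs in place of closed ones. The verifications above apply to that version without change.

\section{Proof of Theorem 2}

\head{3.1. Two preliminary remarks and the plan.}

\begin{Lemma}\label{dual}
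Condition {\rm(a)} implies {\rm(ii)}. The converse holds if $n=1$ or $\partial M=\emptyset$.
\end{Lemma}

\begin{proof}
The pair $(\hat\Omega,E)$ is compact and subanalytic, hence triangulable. By Alexander duality, (ii) holds if and only if some 1-chain in $\C^n\setminus E$, with boundary outside $\hat\Omega$, has nonzero intersection number with $G(C)$. Such a chain yields either a path as in (a) or a loop with nonzero intersection number. If $\C^n\setminus E$ is connected, the loop can be based outside $\hat\Omega$. Otherwise $n=1$, $M=[0,1]$, and $\overline D_0$ meets $\overline D_1$. Then $G(C)$ can be closed up inside $E$, and every loop has intersection number zero.
\end{proof}

\begin{Lemma}\label{conc}
If $f$ satisfies $(*)$ and $dF\wedge dG=0$, then the other conclusions of Theorem 2 hold.
\end{Lemma}

\begin{proof}
The holomorphic extension of $(F,G)$ has complex rank at most $n$. At a regular value of $G|_{b\Sigma}:b\Sigma\to\Omega$ we get $df\wedge dz_1\wedge\dots\wedge dz_n=0$ on $\Omega$, which is the $CR$ equation. Regular values are dense by Sard's theorem.

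For $n=1$, use $(z,t)$ with $z=G$ as coordinates on $\Sigma$; then $\partial_tF=0$. So $F(z,\cdot)$ is constant on each component of $\{t:z\in\overline D_t\}$. Such a component either is all of $M$, or contains a $t$ with $z\in\partial D_t$, where $F=f(z)$. Hence $F$ depends only on $z$.
\end{proof}

It remains to prove that $dF\wedge dG=0$. We form the moments of $F$ and of the extension $W$ of $w$ along the fibers of $G$. They vanish outside $\hat\Omega$, and they are holomorphic except for jumps across the image of the poles of $W$. If $dF\wedge dG\not\equiv0$, each jump changes an integer attached to the moments by the signed order of the pole. These changes do not cancel along $\Gamma$, although the integer is zero at both ends.

We use {\it Kronecker's criterion}: a series $\sum_{j\ge0}c_j\lambda^{-j-1}$ over a field is a rational function of $\lambda$ if and only if the matrix $(c_{i+j})_{i,j\ge0}$ has finite rank.

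\head{3.2. The polar set.}

The function $W=w\circ G$ is holomorphic near $b\Sigma$ in $\C\times M^\C$. It extends meromorphically to a neighborhood of $\Sigma$, by the following classical argument of E.~E.~Levi. Let $c_j(t)$ be the Laurent coefficient of $\zeta^{-j-1}$ in $W$. By (b) and Baire's theorem, the rank of $(c_{i+j}(t))$ is bounded on an open subset of $M$. By analyticity it is bounded everywhere. So finitely many columns satisfy a nontrivial linear relation, whose coefficients $b_i(t)$ can be taken to be minors. This relation says that $\big(\sum b_i(t)\zeta^i\big)W$ has no negative powers of $\zeta$.

We next show that
\begin{equation}\label{dep}
dF\wedge dW\wedge dG=0 .
\end{equation}
For $n=1$ this is a meromorphic 3-form on a complex surface. For $n=2$ it is a meromorphic form of top degree. Its restriction to the maximal totally real manifold $b\Sigma$ is the pull-back of a 4-form from the 3-manifold $\Omega$. So it vanishes there, and hence identically.

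The polar divisor of $W$ misses $b\Sigma$. By the Weierstrass preparation theorem it is the divisor of a monic polynomial $q(\zeta,t)$ in $\zeta$. Its degree $l$ is positive by (b). Put $P=\{q=0\}\cap\Sigma$. Outside a proper analytic subset $T\subset M$, the set $P$ consists locally of disjoint graphs $\zeta=\zeta_i(t)$, near which $W$ is a unit times $(\zeta-\zeta_i(t))^{-e_i}$. We orient these graphs by the projection to $M$. Counted with the multiplicities $e_i$, the cycle $P$ is homologous to $lC$ in $(\Sigma,\Sigma_0)$. Indeed, the polynomials $\kappa^lq(\zeta/\kappa,t)$, $0\le\kappa\le1$, join $\zeta^l$ to $q$ and have no zeros on $b\Sigma$.

The part of $P$ over $T$ has dimension at most $2n-2$. After a small perturbation, $\Gamma$ avoids its image and is transversal to $G$ on the rest of $P$. There are then finitely many crossings, at points $p\in P$ with signs $\sigma_p=\pm1$ and pole orders $e_p$, and
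\begin{equation}\label{count}
\sum_p\sigma_pe_p=l\,\big(\Gamma\cdot G(C)\big)\ne0 .
\end{equation}

At each such $p$ put $\tau=W^{-1/e_p}$, a holomorphic defining function of the polar set. By transversality, the differential of $G$ maps $T_pP$ onto a real hyperplane, which spans $\C^n$ over $\C$. Hence $d\tau\wedge dG\ne0$ at $p$. By \eqref{dep},
\begin{equation}\label{phi}
F=\phi_p(G,\tau)\quad\text{near }p
\end{equation}
for a holomorphic function $\phi_p(z,\tau)$. If $\partial_\tau\phi_p\equiv0$ for some $p$, then $dF\wedge dG=0$ near $p$, hence everywhere. So we assume that
\begin{equation}\label{nondeg}
\partial_\tau\phi_p\not\equiv0\quad\text{for all }p,
\end{equation}
and derive a contradiction.

\head{3.3. The moments and their jumps.}

For $j,k\ge1$ put $\omega=(2\pi i)^{-1}F^jW^{k-1}dW$. Define a distribution $m=m_{jk}$ on $\C^n\setminus(E\cup G(P))$ by
$$\langle m,\varphi\rangle=\int_\Sigma\omega\wedge G^*\varphi ,$$
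where $\varphi$ is a test $2n$-form. It vanishes outside $\hat\Omega$.

\begin{Lemma}\label{jump}
The distribution $m_{jk}$ is a holomorphic function. Let $\Gamma$ cross $G(P)$ at $z^0$. Then the branches $m_{jk}^-$ and $m_{jk}^+$, just before and just after the crossing, extend holomorphically to $z^0$, and
\begin{equation}\label{J}
m_{jk}^+-m_{jk}^-=\pm\sum_{G(p)=z^0}\sigma_pR_p,\qquad R_p(z)=-e_p\,[\tau^{ke_p}]\,\phi_p(z,\tau)^j .
\end{equation}
Here $[\tau^\nu]$ denotes a Taylor coefficient, and the sign depends only on orientation conventions.
\end{Lemma}

\begin{proof}
If $\xi$ is a $2n$-form on $\C^n$ with compact support disjoint from $E$, then $\int_{b\Sigma}G^*\xi=0$. For smooth $\xi$ this is Stokes' formula, since $d\xi=0$. For continuous $\xi$ it follows by approximation.

Let $\chi$ be a test form of type $(n,n-1)$ supported off $E\cup G(P)$. By \eqref{dep}, $d\omega\wedge G^*\chi=0$. Therefore
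$$\langle m,d\chi\rangle=-\int_{b\Sigma}\omega\wedge G^*\chi=-\frac1{2\pi i}\int_{b\Sigma}G^*\big(f^jw^{k-1}dw\wedge\chi\big)=0 .$$
Thus $\bar\partial m=0$.

Now take a small ball $V$ centered at $z^0$. The set $P\cap G^{-1}(V)$ consists of disjoint pieces $P_p$, one for each $p\in P\cap G^{-1}(z^0)$. Each piece is mapped diffeomorphically onto a hypersurface dividing $V$ into two parts. Let $V_p$ be the part that $\Gamma$ enters.

By \eqref{phi}, near $p$ we have $2\pi i\,\omega=-e_p\phi_p^j\tau^{-ke_p-1}d\tau$. The residue of this form in $\tau$ is $R_p$. Integrating the other terms of its Laurent series gives a meromorphic function $\Psi_p$ near $p$ such that
$$(\omega-d\Psi_p)\wedge dG=\frac{R_p(G)}{2\pi i}\,\frac{d\tau}\tau\wedge dG .$$
Let $\theta_p$ be a cut-off function equal to 1 near $P_p$ and supported near $p$ in the interior of $\Sigma$. Put $\omega'=\omega-\sum d(\theta_p\Psi_p)$. The form $\omega'\wedge dG$ is integrable on $G^{-1}(V)$. So $\omega'$ defines a distribution $m'$ on all of $V$, and $m'=m$ off $G(P)$ by Stokes' formula.

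Repeat the previous computation with $\omega'$ and with $\chi$ supported in $V$, after removing thin tubes $|\tau|<\delta$ around the $P_p$. Letting $\delta\to0$, we get
$$\langle m',d\chi\rangle=\pm\sum_p\int_{P_p}G^*(R_p\chi)=\pm\sum_p\sigma_p\int_{V_p}R_p\,d\chi .$$
Hence $m'\mp\sum\sigma_pR_p\mathbf 1_{V_p}$ is holomorphic in $V$, which proves the lemma.
\end{proof}

\head{3.4. End of the proof.}

Let $\mathcal M_z$ be the field of meromorphic germs at $z\in\C^n$. Let $K_z=\mathcal M_z((y))$ be the field of formal Laurent series in a new variable $y$. The derivation $\partial_y$ extends uniquely to the algebraic closure of $K_z$. For a rational function $\Lambda(\lambda)$ over $K_z$ define
$$\ind\Lambda=\sum_{\partial_y\mu\ne0}\operatorname{Res}_{\lambda=\mu}\Lambda ,$$
where $\mu$ runs over the poles of $\Lambda$ in the algebraic closure. This index is additive in $\Lambda$.

Along $\Gamma$ consider the formal series
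$$\Lambda=\sum_{j,k\ge1}m_{jk}\,y^k\lambda^{-j-1}\in K_z[[\lambda^{-1}]].$$
At both ends of $\Gamma$ we have $\Lambda=0$.

\medskip
{\it Between crossings, rationality and an integer value of the index are preserved.} By Lemma \ref{jump}, all the $m_{jk}$ continue analytically along the closed arc between two consecutive crossings. The germs that continue along this arc form an integral domain; let $\mathcal M$ be its field of fractions. The coefficients of $\Lambda$ lie in $\mathcal M((y))$. This field embeds in $K_z$ at either end of the arc, compatibly with $\partial_y$. By Kronecker's criterion, rationality is unaffected by these embeddings. They extend to the algebraic closures, and there they preserve poles, residues and the condition $\partial_y\mu\neq0$. The first and last arcs are treated in the same way.

\medskip
{\it At a crossing, the index changes by $\mp\sum\sigma_pe_p$.} Summation over the $e_p$ roots $\tau$ of $\tau^{e_p}=y$ retains exactly the powers of $\tau$ divisible by $e_p$. So \eqref{J} can be written as
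$$\Lambda^+-\Lambda^-=\pm\sum_{G(p)=z^0}\sigma_p\bigg(\frac{e_p}{\lambda-\phi_p(z,0)}-\sum_{\tau^{e_p}=y}\frac1{\lambda-\phi_p(z,\tau)}\bigg).$$
The right side is rational in $\lambda$. The pole $\phi_p(z,0)$ is annihilated by $\partial_y$. By \eqref{nondeg}, none of the poles $\phi_p(z,\tau)$ is. Hence the expression in parentheses has index $-e_p$.

\medskip
Starting from $\Lambda=0$, we reach the other end of $\Gamma$ with a rational $\Lambda$ of index $\mp\sum_p\sigma_pe_p$. By \eqref{count} this is not zero, whereas $\Lambda=0$ there. Theorem 2 is proved. \qed

\section{Proofs of Theorems 3 and 4}

\head{4.1. The strip-problem.}

If $G(\cdot,t)$ is rational, then $\overline G$ coincides on $\partial\Delta$ with the rational function $\overline{G(1/\bar\zeta,t)}$. This function has a pole in $\Delta$, because $G(\cdot,t)$ is nonconstant and has no pole in $\overline\Delta$. So (b) holds with $w=\bar z$. Part 1 follows from Lemma \ref{dual} and Theorem 2.

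Condition (a) and the embedding property are stable under small perturbations. Thus $\mathcal G$ is an open subset of a Fr\'echet space, and the families polynomial in $\zeta$ are dense in it. For $\nu=1,2,\dots$ let $\mathcal E_\nu$ be the set of $G\in\mathcal G$ for which $(*)$ has a solution $(f,F)$ such that
\begin{itemize}
\item $\|f\|_{C^2(\C)}\le\nu$;
\item $F$ is holomorphic and bounded by $\nu$ in the $1/\nu$-neighborhood of $\Sigma$;
\item $\max_\Sigma|F_\zeta G_t-F_tG_\zeta|\ge1/\nu$.
\end{itemize}
By the theorems of Montel and Arzel\`a--Ascoli, every $G\in\mathcal G$ in the closure of $\mathcal E_\nu$ admits a solution with $f\in C^1$ and $dF\wedge dG\not\equiv0$. By part 1, this closure contains no polynomial family, so it is nowhere dense. Outside the union of these closures, every solution with $f\in C^2$ has $dF\wedge dG=0$. Baire's theorem and Lemma \ref{conc} complete the proof of Theorem 3. \qed

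\head{4.2. The Globevnik--Stout conjecture.}

Let first $n=2$ and $M=S$. Let $\rho$ and $\rho'$ be real-analytic defining functions of $D$ and $D'$. The complex tangent line $L_t$ at $t\in S$ has direction $\mathbf e(t)=(-\rho'_{z_2}(t),\rho'_{z_1}(t))$. It meets $\partial D$ transversally, and $L_t\cap D$ is convex. Parametrize this section by
$$G(\zeta,t)=t+g(\zeta,t)\,\mathbf e(t),$$
where $g(\cdot,t)$ is the Riemann map with $g(0,t)=0$ and $g_\zeta(0,t)>0$.

We have $g\in\cA$, by the analytic implicit function theorem. It is applied to the equation $\rho\circ G=0$ on $\partial\Delta$, in the algebra of series $\sum h_j\zeta^j$ with $\sum|h_j|R^j<\infty$, for $R>1$ close to 1. Indeed, the linearization in the direction $\zeta g_\zeta h$ is a positive function times $\re h$, and this is invertible under the normalization $\im h(0)=0$.

Among the complex lines through a point of $\partial D$, some meet $D'$ and some miss $\overline{D'}$. So one of them is tangent to $S$, and $\Omega=\partial D$. Further, $G(C)=S$ and $\hat\Omega\subset\overline D\setminus D'$. Hence a ray from a point of $D'$ to the exterior of $D$ gives (a).

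Suppose that $dF\wedge dG\not\equiv0$. We show that then (b) holds, which contradicts Theorem 2.

Choose a point where $S$ is strongly convex, for instance a point farthest from the origin. In suitable complex affine coordinates this point is $0$, and $S$ is locally $\im z_2=Q(z_1,\re z_2)$, where $dQ(0)=0$ and the Hessian of $Q$ is positive definite. The nearby tangent lines are $z_2=a(t)z_1+b(t)$, with
$$a=2i\,Q_{z_1}+O(|t|^2),\qquad b=\re t_2+O(|t|^2).$$
So at $t=0$ the covectors $da$, $d\bar a$ and $db=d\bar b$ form a basis of $T^*_0S\otimes\C$.

Use $(z,t)$, with $z=z_1$, as coordinates on this part of $\Sigma$, and put
$$\alpha=z\,da+db,\qquad\beta=d_tF\wedge\alpha .$$
These are forms on $T_tS$ that depend holomorphically on $z$. Since $dF\wedge dG=-dz\wedge\beta$, the form $\beta$ vanishes on no open set.

At a point of $b\Sigma$, choose a nonzero real vector $X\in T_tS$ with $\alpha(X)=0$; these are two real equations in three unknowns. The vector $(0,X)$ lies in the kernel of the differential of $G$. So it is tangent to $b\Sigma=\{\rho\circ G=0\}$, and $d_tF(X)=0$ by $(*)$. Thus $d_tF$, $\alpha$ and $\bar\alpha$ have a common null vector, and $\beta\wedge\bar\alpha=0$. That is,
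\begin{equation}\label{quad}
\bar z\,(\beta\wedge d\bar a)+\beta\wedge d\bar b=0\quad\text{on }b\Sigma .
\end{equation}

If $\beta\wedge d\bar a\equiv0$, then $\beta\wedge d\bar b\equiv0$ by \eqref{quad}. Also $\beta\wedge\alpha=0$. But $\alpha,d\bar a,d\bar b$ form a basis near any point with $t=0$, $z\ne0$, so $\beta$ would vanish on an open set. Hence $\beta\wedge d\bar a\not\equiv0$.

For an open set of $t$, equation \eqref{quad} therefore expresses $\bar z_1$ on $\partial D_t$ as a quotient of functions holomorphic on $\overline D_t$. The quotient has a pole, since otherwise $\re z_1$ and $\im z_1$ would extend holomorphically and so be constant. This is (b), with $w=\bar z_1$.

Thus $dF\wedge dG=0$, and $f$ is $CR$ by Lemma \ref{conc}.

For $n>2$ we slice, as in \cite{A1}. Given $p\in\partial D$ and a complex tangent vector at $p$, take the complex 2-plane through $p$ that contains this vector and a chosen point of $D'$. The sections of $D$ and $D'$ by this plane satisfy the hypotheses for $n=2$. So $f$ satisfies the $CR$ equation at $p$ in the given direction.

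Finally, a smooth $CR$ function on the connected smooth boundary of a bounded domain in $\C^n$, $n\geq2$, extends holomorphically to the domain (the Hartogs--Bochner theorem, \cite[Section 2.3]{H}). Theorem 4 is proved. \qed

\section{Concluding remarks}

\begin{itemize}
\item {\bf Where the original argument breaks down.} Sections 4 and 5 of \cite{A1} consider the zero set of a Jacobian $J$ of $(F,G)$. They assert that the $G$-images of its components are cooriented, so that their contributions to a linking number have the same sign. In case A, holomorphy of $J$ in $\zeta$ only orients each branch of the zero set by increasing $t$. A branch may enter $\Sigma$ through $b\Sigma$ and later leave it at a point whose image lies behind that of its entry. Such branches can join up into a negatively oriented cycle in $\Omega$. The poles of $W$ in Section 3 never meet $b\Sigma$, which is why they can be counted.

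\item {\bf Comparison of the proofs.} The proof of Theorem 2 uses no linking formula for $J$, no analysis of discs on which $J$ vanishes, and no assumption on the critical set of $G$. It treats both dimensions together, with or without $\partial M$. The absence of a rank condition matters for Theorem 4, where $G$ has rank 3 along $C$.

\item {\bf What remains open.} Condition (b) is sufficient, and by Theorem 1 it cannot simply be dropped. We have no description of all the families that test $CR$ functions, and we do not claim a generic statement in case B. Real-analyticity is used throughout Sections 3 and 4, so the Globevnik--Stout conjecture for continuous functions is not addressed here.
\end{itemize}

\end{document}
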